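# Betti numbers of ideals of bounded height: beyond the quadratic strand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and De Stefani found the sharp bound on the quadratic strand of the resolution of an unmixed radical ideal of height $h$. We prove their bound for every homogeneous ideal whose associated primes have height at most $h$, and extend it to all strands. For radical ideals over perfect fields we determine the extremal cubic strand asymptotically; in particular, the largest number of minimal cubic generators is $(1/32+o(1))h^4$. We also show that the largest number of minimal generators of degree at most $j$ is doubly exponential in $j$, already for primes of height two.

## 1. Introduction

Let $S=K[x_1,\dots,x_N]$ be standard graded over a field $K$, with homogeneous maximal ideal $\mathfrak m$. All ideals are homogeneous. Write $\beta_{i,j}(I)=\dim_K\operatorname{Tor}_i^S(I,K)_j$, and let $\mu_{\le j}(I)$ be the number of minimal generators of $I$ of degree at most $j$. The *big height* of a proper ideal is the largest height of an associated prime. An ideal is *geometrically prime* if its extension to $\overline K$ is prime. Put $a_+=\max(a,0)$.

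### Known results

We seek bounds that are independent of $N$. Over an algebraically closed field, a nondegenerate prime of height $h$ contains at most $\binom{h+1}2$ independent quadrics (Castelnuovo). Han and Kwak [HK] extended this to the quadratic strand. Ahn, Han and Kwak [AHK] bounded the first nontrivial strand under an additional condition on linear sections.

The best general results are due to Caviglia and De Stefani.

* Every unmixed radical ideal of height $h$ satisfies
$$\beta_{i,i+2}(I)\le\binom{2h}{i+2}-2\binom h{i+2},\tag{1}$$
with equality for a prime ideal over $\mathbb R$ [CDS2, Theorems A and B]. They remark that their method becomes intractable for higher strands.
* Every prime of height $h$ satisfies $\beta_{0,j}\le h^{2^{j+1}-3}$ [CDS1, Theorem A]. For cubics this gives $h^{13}$. The same paper gives doubly exponential bounds on all graded Betti numbers of radical ideals in terms of the big height.

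### New results

Fix $h\ge1$ and set
$$n_1=2h,\qquad n_2=h^2+2h,\qquad n_{j+1}=\binom{n_j+1}2\quad(j\ge2).$$

**Theorem A.** *Let $K$ be any field and $I$ any ideal of big height at most $h$, not necessarily radical or unmixed. Then (1) holds for all $i\ge0$, and*
$$\beta_{i,i+j}(I)\le\binom{n_{j-1}}{i+2}\qquad(i\ge0,\ j\ge3).$$
*Moreover, $\mu_{\le j}(I)<(h+1)^{2^{j-1}}$ for all $j\ge2$.*

This removes both hypotheses from (1), and divides the exponent in the bound of [CDS1] by about four. The next theorem is the cubic counterpart of (1).

**Theorem B.** *Let $h\ge2$ and $\nu(h)=\lfloor h^2/4+5(h+1)(3+\ln h)\rfloor$.*

1. *Every radical ideal of big height at most $h$ over a perfect field satisfies $\beta_{i,i+3}(I)\le\binom{\nu(h)}{i+2}$ for all $i\ge0$.*
2. *Over every field there is an unmixed radical ideal of height $h$ with $\beta_{i,i+3}(I)\ge\binom{\lfloor(h+1)^2/4\rfloor}{i+2}$ for all $i\ge0$. Over $\mathbb Q$ there is such an ideal that is prime.*
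3. *Over every field there is a geometrically prime ideal of height $h$ with $\beta_{i,i+3}(I)\ge\binom{\lceil h^2/8\rceil}{i+2}$ for all $i\ge0$.*

Thus, among radical ideals of big height $h$ over a perfect field, and also among primes of height $h$ over $\mathbb Q$,
$$\max\beta_{i,i+3}\sim\frac{(h^2/4)^{i+2}}{(i+2)!}\qquad(i\text{ fixed},\ h\to\infty).$$
The maximal length of the cubic strand is asymptotic to $h^2/4$.

A product of $j$ linear primes of height $h$ in disjoint sets of variables has $h^j$ generators, and it is extremal for $j=1,2$. Theorem B shows that this pattern fails for $j=3$. For large $j$, no singly exponential bound exists.

**Theorem C.** *Over every field, and for every $t\ge1$, there is a geometrically prime ideal $P$ of height two with $\mu_{\le10t+3}(P)\ge2^{2^t}$. Moreover, there is an absolute constant $j_0$ such that, for all $h\ge2$ and $j\ge j_0$,*
$$h^{2^{j/11}}\le\max_P\mu_{\le j}(P)<(h+1)^{2^{j-1}},$$
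*where $P$ ranges over geometrically prime ideals of height $h$.*

We do not determine the exact order of growth in $h$ for $j\ge4$. For cubic generators of geometrically prime ideals, Theorem B gives the order $h^4$ but leaves the leading constant between $1/128$ and $1/32$.

### Method and credit

The upper bounds come from counting the forms on a general linear section that do not lift. The use of linkage follows [CDS1, CDS2], but we need no lex-plus-powers results. Lemma 1 is a version of the bound by generic annihilator numbers in [CHH]. Differentiating a moving linear section is a classical approach to lifting problems; see [Me]. Section 5 iterates a device of McCullough [Mc], developed further in [BMN], and passes to primes through Rees algebras, as in [MP, CCMPV].

## 2. Proof of Theorem A

### 2.1. Reductions

For Theorems A and B(1), we may assume that **$K$ is algebraically closed and $I$ is unmixed of height $h<N$.**

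Indeed, extension to $\overline K$ preserves Betti numbers and big height, and preserves radical ideals if $K$ is perfect. Next fix $j$, and take an irredundant homogeneous primary decomposition $I=\bigcap\mathfrak q_k$, with $h_k=\operatorname{ht}\mathfrak q_k\le h$. Adjoin variables $z_l,z_l'$ for $1\le l\le h$ to obtain a ring $S'$. Put $\phi_l=z_l^d-(z_l')^d$, where $d\ge j+2$ is nonzero in $K$. The ideal
$$I'=\bigcap_k\big(\mathfrak q_kS'+(\phi_1,\dots,\phi_{h-h_k})\big)$$
is unmixed of height $h$, is radical if $I$ is, and agrees with $IS'$ in degrees less than $d$. The Koszul complex shows that $\beta_{i,i+j'}(I')=\beta_{i,i+j'}(I)$ for all $i$ and all $j'\le j$.

### 2.2. Forms that do not lift

Put $R=S/I$ and choose a complete intersection $\mathfrak f\subseteq I$ of height $h$. Since $I$ is unmixed, $I=\mathfrak f:(\mathfrak f:I)$ by linkage [PS]. Multiplication by generators of $\mathfrak f:I$ therefore gives an exact sequence
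$$0\to R\to F\to Q\to0,$$
where $F$ is a finite sum of shifts of $S/\mathfrak f$. In particular, $F$ is Cohen–Macaulay of dimension $N-h$.

For a graded module $M$, write $M^{[p]}=M/(x_{p+1},\dots,x_N)M$. We choose the basis $x_1,\dots,x_N$ of $S_1$ in a dense open set of bases, called *general*, on which the following standard conditions hold:

* $x_N,\dots,x_{h+1}$ is a regular sequence on $F$;
* the kernel of $x_p$ on each of $R^{[p]}$ and $Q^{[p]}$ has finite length, for all $p$;
* the Hilbert functions of all $R^{[p]}$ and $Q^{[p]}$ are independent of the basis.

Define
$$W^p=H^0_{\mathfrak m}(R^{[p]})_{\ge1},\qquad w_{p,j}=\dim_KW^p_j,\qquad D^p=(0:_{Q^{[p]}}x_p)(-1).$$
We have $W^0=W^N=0$, and we set $W^p=0$ for $p>N$.

For $h<p\le N$, the kernel of $R^{[p]}\to F^{[p]}$ is the Koszul homology $H_1(x_{p+1},\dots,x_N;Q)$, which has finite length. Since $F^{[p]}$ has positive depth, this kernel equals $H^0_{\mathfrak m}(R^{[p]})$. It has no part of degree zero because $\dim R^{[p]}>0$, so it equals $W^p$. Consequently $w_{p,j}$ is independent of the general basis for $p>h$. The Koszul long exact sequence gives
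$$0\to W^{p+1}/x_{p+1}W^{p+1}\to W^p\to D^{p+1}\to0\qquad(h<p<N).\tag{2}$$

**Lemma 1.** *For $i\ge0$ and $j\ge2$,*
$$\beta_{i,i+j}(I)\le\sum_{p\ge1}\binom{p-1}i\,w_{p,j-1}.$$

*Proof.* Let $A=0:_{R^{[p]}}x_p$ and $\mathbf x'=x_1,\dots,x_{p-1}$. The Koszul complex of $x_p$ on $R^{[p]}$ has homology modules $A(-1)$ and $R^{[p-1]}$. Hence there is an exact sequence
$$H_i(\mathbf x';A(-1))\to H_{i+1}(\mathbf x',x_p;R^{[p]})\to H_{i+1}(\mathbf x';R^{[p-1]}).$$
In degree $i+j$, the first term is a subquotient of $\bigwedge^iK^{p-1}\otimes A_{j-1}$, and $A_{j-1}\subseteq W^p_{j-1}$. Sum over $p$ and use $\beta_{i,i+j}(I)=\beta_{i+1,i+j}(R)$. ∎

**Lemma 2.** *If $1\le p<N$ and $D^p_{\le j}=0$, then $D^{p+1}_{\le j}=0$.*

*Proof.* Put $M=Q^{[p+1]}$ and $\ell_\lambda=x_{p+1}+\lambda x_p$. For all but finitely many $\lambda$, replacing $x_{p+1}$ by $\ell_\lambda$ gives another general basis. Call these $\lambda$ good.

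The Hilbert function of $D^p$ is determined by those of $Q^{[p]}$ and $Q^{[p-1]}$. So, for good $\lambda$, multiplication by $x_p$ is injective on $M/\ell_\lambda M$ in degrees less than $j$. The same is then true of multiplication by $\ell_\mu$ for every $\mu\ne\lambda$.

Let $f\in M$ be homogeneous of degree less than $j$, with $\ell_0f=0$. By this injectivity, $f\in\ell_\lambda M$ for every good $\lambda\ne0$. Suppose $f=\ell_{\lambda_1}\cdots\ell_{\lambda_k}f'$ with $f'$ homogeneous. If $\lambda$ is good and differs from $0,\lambda_1,\dots,\lambda_k$, applying injectivity $k$ times gives $f'\in\ell_\lambda M$. By induction, $f\in\mathfrak m^kM$ for all $k$. Thus $f=0$. ∎

**Lemma 3.**

(a) *For $p\ge1$ and $j\ge2$, we have $w_{p,j}\le w_{p-1,j}+w_{p,j-1}$.*

(b) *If $p>h$ and $W^p_{<j}=0$, then $w_{p+k,j}\le(w_{p,j}-k)_+$ for all $k\ge0$.*

(c) *For all $p\ge1$, we have $w_{p,1}\le(2h-p)_+-2(h-p)_+$.*

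*Proof.* (a) An element of the kernel of $W^p_j\to W^{p-1}_j$ has the form $x_pf$ with $f\in R^{[p]}_{j-1}$. The kernel of $x_p$ has finite length, so $f\in W^p_{j-1}$.

(b) By (2) and Nakayama's lemma, $W^q_{<j}=0$ for all $q\ge p$. Hence, for $p\le q<N$, we have $D^{q+1}_{<j}=0$ and
$$w_{q,j}-w_{q+1,j}=\dim D^{q+1}_j.$$
If one of these differences is zero, Lemma 2 shows that all later ones are zero, and then $w_{q,j}=w_{N,j}=0$. So the sequence decreases strictly until it reaches zero.

(c) For $p\le h$ the assertion is $w_{p,1}\le p$, which is clear. By (b), it remains to prove $w_{h+1,1}\le h-1$.

Suppose not. The one-dimensional ring $R^{[h+1]}/W^{h+1}$ is then generated by one linear form, so it has multiplicity one. Hence so does $R$. As $I$ is unmixed, it is generated by linear forms. But then $W^{h+1}=0$, a contradiction. ∎

### 2.3. Conclusion

Counting subsets of $\{1,\dots,n\}$ by their second largest element gives
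$$\sum_{p\ge1}\binom{p-1}i(n-p)_+=\binom n{i+2}.\tag{3}$$
Lemmas 1 and 3(c) now give (1).

We claim that, for all $j\ge1$ and $p\ge1$,
$$w_{p,j}\le(n_j-p)_+,\qquad\sum_qw_{q,j}\le n_{j+1}-n_j.\tag{4}$$
For $j=1$ this follows from Lemma 3(c), whose right side sums to $h^2$. Let $j\ge2$. Lemma 3(a) and induction give, for every $p$,
$$w_{p,j}\le\sum_qw_{q,j-1}\le n_j-n_{j-1}.\tag{5}$$
This proves the first inequality in (4) for $p\le n_{j-1}$. By induction, $W^{n_{j-1}}_{<j}=0$, so Lemma 3(b) proves it for larger $p$. Summing gives $\sum_qw_{q,j}\le\binom{n_j}2=n_{j+1}-n_j$, which proves the claim.

Lemma 1, (3) and (4) give the bounds on all strands. Finally, $\beta_{0,1}(I)\le h$, and $\beta_{0,d}(I)\le n_d-n_{d-1}$ for $d\ge2$. Hence $\mu_{\le j}(I)\le n_j$. Since $n_2+1=(h+1)^2$ and $n_{j+1}+1\le(n_j+1)^2$, Theorem A follows. ∎

## 3. The upper bound for the cubic strand

Keep the notation of Section 2, assume that $I$ is radical, and write $w_p=w_{p,2}$. By (5), $w_p\le h^2$ for all $p$. We show that $w_p$ falls quickly to about $h^2/4$.

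**Proposition 4.** *For $p\ge2h+2$,*
$$w_p\le\frac{h^2}4+2h+(h+1)(w_p-w_{p+1}).$$

*Proof.* We may assume $p<N$. Put $\rho=w_p-w_{p+1}$.

Let $X=\operatorname{Proj}R$ and $X_k=\operatorname{Proj}R^{[k]}\subseteq\mathbb P(\Lambda_k)$, where $\Lambda_k\subseteq K^N$ is defined by $x_{k+1}=\dots=x_N=0$. A general linear section of a reduced projective scheme over an algebraically closed field is reduced, in every characteristic [Jo, §6]. So we may assume that each $X_k$ with $k>h$ is reduced, of pure codimension $h$. For $k>2h$, any two components of $X_k$ meet, and therefore
$$H^0(X_k,\mathcal O)=K.\tag{6}$$

Write $\Lambda=\Lambda_p$. Let $\widehat X\subseteq K^N$ and $Y\subseteq\Lambda$ be the cones over $X$ and $X_p$, with the origin removed. For a smooth point $z$ of $\widehat X$, let $T_z\subseteq K^N$ be the tangent space, a linear subspace of codimension $h$. The smooth locus $Y^\circ$ is dense in $Y$. It consists of the smooth points $z$ of $\widehat X$ that lie in $\Lambda$ and satisfy $T_z+\Lambda=K^N$.

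**Step 1: two tangent spaces.** Let $c\le h$ be the maximum of $\dim T_a/(T_a\cap T_b)$ over all pairs of smooth points of $\widehat X$. We claim that a general $\Lambda$ contains a pair $a,b$ attaining this maximum, with
$$\Lambda+(T_a\cap T_b)=K^N.\tag{7}$$

Choose components $Z,Z'$ of $\widehat X$ such that $Z\times Z'$ contains a maximizing pair. Consider the triples $(a,b,\Lambda)$ in which $a\in Z\cap\Lambda$ and $b\in Z'\cap\Lambda$ are linearly independent. They form an irreducible variety. It maps onto the Grassmannian, since $Z\cap\Lambda$ and $Z'\cap\Lambda$ always have dimension at least $p-h\ge2$. The triples satisfying our requirements form an open subset, which is nonempty because $\operatorname{codim}(T_a\cap T_b)\le2h\le p-2$. This subset dominates the Grassmannian, proving the claim.

We may thus assume that such $a,b$ exist, and we fix them. They lie in $Y^\circ$. By (7), $\dim(T_a\cap T_b\cap\Lambda)=p-h-c$. It follows that
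$$(T_a\cap\Lambda)+(T_b\cap\Lambda)\ \text{ has codimension }h-c\text{ in }\Lambda.\tag{8}$$

**Step 2: the obstruction to lifting.** The space $W^p_2$ consists of the quadrics $q\in S_2$ vanishing on $X_p$, modulo $I_2+(x_{p+1},\dots,x_N)_2$.

The ideal sheaf $\mathcal J$ of $X_p$ in $X$ is generated by the regular sequence $x_{p+1},\dots,x_N$. So, for such a quadric $q$, there are unique $\tau_k(q)\in H^0(X_p,\mathcal O(1))$ with
$$q\equiv\sum_{k>p}x_k\tau_k(q)\pmod{\mathcal J^2}.$$
For $v\in K^N$, put $\tau_v(q)=\sum_{k>p}x_k(v)\tau_k(q)$. This depends only on $\Lambda$, $q$ and the class of $v$ modulo $\Lambda$. Regarding sections as functions on $Y$ and differentiating gives
$$\tau_v(q)(z)=dq_z(t)\qquad\text{if }z\in Y^\circ,\ t\in T_z,\ t-v\in\Lambda.\tag{9}$$

Let $E$ be the quotient of $H^0(X_p,\mathcal O(1))$ by the restrictions of linear forms. Then $\tau_v$ induces a map $\bar\tau_v:W^p_2\to E$, depending linearly on $v$. We claim that
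$$\bigcap_v\ker\bar\tau_v=0.\tag{10}$$

Given a nonzero class in $W^p_2$, choose a representative $q$ vanishing on $X_k$ with $k\ge p$ as large as possible. Then $k<N$. On $X_{k+1}$ we have $q=x_{k+1}e$ for some $e\in H^0(X_{k+1},\mathcal O(1))$. If $e$ were the restriction of a linear form $\ell$, the representative $q-x_{k+1}\ell$ would contradict the maximality of $k$. So $e$ is not linear.

By (6), for $l>p$ a section of $\mathcal O_{X_l}(1)$ vanishing on $X_{l-1}$ is a scalar multiple of $x_l$. Hence a nonlinear section stays nonlinear under each successive restriction. In particular, $\tau_{k+1}(q)=e|_{X_p}$ is nonzero in $E$. This proves (10).

**Step 3: the obstructions have small rank.** By (2) and Lemma 3(c), $W_2^{p+1}$ embeds in $W_2^p$ with codimension $\rho$. For $v\in\Lambda_{p+1}$, the map $\bar\tau_v$ kills this subspace, so it has rank at most $\rho$.

For general $v$, there is a general basis with $\Lambda_p=\Lambda$ and $\Lambda_{p+1}=\Lambda+Kv$. The number $\rho$ is the same for that basis. Therefore $\operatorname{rank}\bar\tau_v\le\rho$ for general $v$, and hence for all $v$.

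We now use a standard observation on spaces of matrices of bounded rank (cf. [Fl]). Choose $v_0$ for which the rank is maximal, and put $W'=\ker\bar\tau_{v_0}$ and $C=\operatorname{im}\bar\tau_{v_0}$. Then
$$\dim W'\ge w_p-\rho,\qquad\dim C\le\rho,\qquad\bar\tau_v(W')\subseteq C\ \text{ for all }v.$$
The last inclusion holds because otherwise $\bar\tau_{v_0}+\lambda\bar\tau_v$ would have larger rank for general $\lambda$.

Let $U\subseteq H^0(X_p,\mathcal O(1))$ be the space of sections whose class in $E$ lies in $C$ and which vanish to order at least two at both $a$ and $b$. By (8),
$$\dim U\le h-c+\rho.$$
Since $Y$ is reduced, there is a set $\Gamma\subseteq Y^\circ$ of $\dim U$ points on which no nonzero element of $U$ vanishes identically.

**Step 4: counting conditions.** By (7), we can write $K^N=\Lambda\oplus V$ with $V\subseteq T_a\cap T_b$. Lift $W'$ isomorphically to a space of quadrics pulled back from $\Lambda$ by the projection along $V$. Each such quadric $q$ satisfies $dq_z(V)=0$ for every $z$. We impose two kinds of linear conditions on $q$.

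First, choose a complement $L$ of $T_a\cap\Lambda$ in $\Lambda$, and impose the $h$ conditions $dq_a|_L=0$. For $z\in Y$ near $a$ we have $K^N=T_z\oplus L$. Given $v\in V$, define $\theta_v(z)\in L$ by $v+\theta_v(z)\in T_z$. The function $\theta_v$ is regular near $a$, and $\theta_v(a)=0$. By (9),
$$\tau_v(q)(z)=dq_z(\theta_v(z)).$$
Both $dq_z|_L$ and $\theta_v(z)$ vanish at $a$, so $\tau_v(q)$ vanishes to order at least two there. Impose the corresponding $h$ conditions at $b$. Together, these $2h$ conditions ensure that $\tau_v(q)\in U$ for every $v\in V$.

Second, let $z\in\Gamma$. By (9), the linear functional $v\mapsto\tau_v(q)(z)$ on $V$ vanishes on $V\cap T_z$. This subspace has codimension at most $c$ in $V$, because $V\subseteq T_a$. So at most $c$ linear conditions on $q$ make the functional zero. Impose them for every $z\in\Gamma$.

If $q$ satisfies all these conditions, then $\tau_v(q)=0$ for all $v\in V$, and hence for all $v\in K^N$. By (10), $q=0$. Therefore
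$$w_p-\rho\le\dim W'\le2h+c(h-c+\rho)\le2h+\frac{h^2}4+h\rho.\qquad∎$$

**Proof of Theorem B(1).** Put $B=h^2/4+2h$. Proposition 4 says that
$$w_{p+1}-B\le\frac h{h+1}(w_p-B)\qquad(p\ge2h+2).$$
Let $p_1=2h+2+\lceil(h+1)\ln h\rceil$. Since $w_{2h+2}\le h^2$ and $h/(h+1)\le e^{-1/(h+1)}$, we get $w_{p_1}\le B+h$.

Put $n=\lfloor h^2/4\rfloor+3h+p_1$. Lemma 3(b) gives $w_p\le(n-p)_+$ for $p\ge p_1$, and we have $w_p\le h^2$ for $p<p_1$. By Lemma 1 and (3),
$$\beta_{i,i+3}(I)\le\binom n{i+2}+h^2\binom{p_1}{i+1}\le\binom n{i+2}+4p_1\binom n{i+1}\le\binom{n+4p_1}{i+2}.$$
The middle inequality uses $h^2\le4n$ and $n\binom{p_1}{i+1}\le p_1\binom n{i+1}$. Finally,
$$n+4p_1\le h^2/4+13h+15+5(h+1)\ln h,$$
so $n+4p_1\le\nu(h)$. ∎

## 4. Ideals with large cubic strands

In this section and the next, $K$ is arbitrary.

**Lemma 5.** *Suppose that each variable of $S$ has bidegree $(1,0)$ or $(0,1)$, and that $I$ is bihomogeneous with $I_{(1,1)}=I_{(0,2)}=0$. Let $y_1,\dots,y_n$ be distinct variables of bidegree $(0,1)$. Let $q_1,\dots,q_n$ be elements of a polynomial ring containing $S$ such that*
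$$\Delta_{\alpha\beta}=y_\alpha q_\beta-y_\beta q_\alpha\in I_{(1,2)}\qquad(\alpha<\beta).$$
*Assume that the nonzero $\Delta_{\alpha\beta}$ are linearly independent. Then $\beta_{i,i+3}(I)$ is at least the number of $(i+2)$-subsets of $\{1,\dots,n\}$ containing a pair with $\Delta_{\alpha\beta}\ne0$.*

*Proof.* On the exterior algebra with generators $e_1,\dots,e_n$, consider the Koszul differentials $\partial e_\alpha=y_\alpha$ and $\partial'e_\alpha=q_\alpha$. For $|G|=i+2$, the element
$$\partial\partial'e_G=\sum_{\alpha<\beta\text{ in }G}\pm\,e_{G\setminus\{\alpha,\beta\}}\otimes\Delta_{\alpha\beta}$$
is a cycle of bidegree $(1,i+2)$ in the Koszul complex computing $\operatorname{Tor}^S(I,K)$. The nonzero cycles of this form are linearly independent. A boundary in this bidegree comes from $\bigwedge^{i+1}S_1\otimes(I_{(1,1)}\oplus I_{(0,2)})$, which is zero. ∎

**Proof of Theorem B(2).** Put $r=\lceil(h+1)/2\rceil\ge2$ and $m=\lfloor(h+1)/2\rfloor$. Take variables $z_0,\dots,z_r$ of bidegree $(1,0)$, and variables $y_{bl}$ of bidegree $(0,1)$ for $0\le b\le r$ and $1\le l\le m$. Let $S$ be the polynomial ring generated by the $y_{bl}$ and the differences $z_a-z_b$. Define
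$$P_b=(z_a-z_{a'}:a,a'\ne b)+(y_{b1},\dots,y_{bm}),\qquad I=\bigcap_{b=0}^rP_b.$$
Each $P_b$ is a linear prime of height $r-1+m=h$. The ideal $I$ is homogeneous in each variable $y_{bl}$ separately.

A monomial in the $y_{bl}$ that lies in $I$ must involve all $r+1\ge3$ values of $b$, so $I_{(0,2)}=0$. Suppose $\ell y_{bl}\in I$, where $\ell=\sum\lambda_az_a$ and $\sum\lambda_a=0$. For every $a\ne b$ we have $\ell\in P_a$, which means $\lambda_a=0$. Hence $\ell=0$, and $I_{(1,1)}=0$.

Apply Lemma 5 with $q_{bl}=z_by_{bl}$. The minors are $(z_{b'}-z_b)y_{bl}y_{b'l'}$. They lie in $I$, and those with $b\ne b'$ are linearly independent. With $k=i+2$, we obtain
$$\beta_{i,i+3}(I)\ge\binom{m(r+1)}k-(r+1)\binom mk\ge\binom{mr}k.$$
To see the last inequality, group the variables by $b$. The middle expression counts the $k$-subsets not contained in one group. Of these, $\binom{mr}k-r\binom mk$ avoid group $0$, and at least $rm\binom m{k-1}\ge r\binom mk$ meet it. Since $mr=\lfloor(h+1)^2/4\rfloor$, this is the required bound.

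To obtain a prime over $\mathbb Q$, carry out the construction over a cyclic extension $L/\mathbb Q$ of degree $r+1$. Let a generator $\sigma$ of the Galois group act semilinearly by $z_b\mapsto z_{b+1}$ and $y_{bl}\mapsto y_{b+1,l}$, with $b$ taken modulo $r+1$. By Galois descent, $S^\sigma$ is a standard graded polynomial ring over $\mathbb Q$, and $I^\sigma\otimes_{\mathbb Q}L=I$. As $\sigma$ permutes the $P_b$ transitively, $I^\sigma=P_0\cap S^\sigma$ is prime. It has the same height and Betti numbers as $I$. ∎

**Proof of Theorem B(3).** Put $r=\lfloor(h+6)/4\rfloor\ge2$ and $m=h+3-2r\ge h/2$. Then $mr\ge h^2/8$. Let $S$ have the following variables:

* $x_a$ of bidegree $(1,0)$, for $0\le a\le2r-1$ with $a\ne r$;
* $v_l$ and $y_{lb}$ of bidegree $(0,1)$, for $1\le l\le m$ and $1\le b\le r$.

Let $I$ be the kernel of the map $S\to K[s,t,y]$ given by
$$x_a\mapsto st^a,\qquad y_{lb}\mapsto y_{lb},\qquad v_l\mapsto\sum_{b=1}^ry_{lb}t^b.$$
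The ideal $I$ is geometrically prime and bihomogeneous. It is also homogeneous in each block of variables $v_l,y_{l1},\dots,y_{lr}$. The image of the map has fraction field $K(s,t,y)$, so $\operatorname{ht}I=2r+m-3=h$.

Suppose $\ell v_l+\sum_b\ell_by_{lb}\in I_{(1,1)}$, and let $s\lambda(t)$ be the image of $\ell$. For $1\le b\le r$, the polynomial $t^b\lambda(t)$ has degree at most $2r-1$ and has no $t^r$ term. Hence $\deg\lambda\le r-1$ and all coefficients of $\lambda$ vanish. Thus $\ell=0$, and then every $\ell_b=0$. So $I_{(1,1)}=0$.

The images of the variables in a single block are algebraically independent. Consider a bilinear relation between two blocks $l\ne l'$:
$$\gamma v_lv_{l'}+\sum_{b'}\delta_{b'}v_ly_{l'b'}+\sum_b\delta'_by_{lb}v_{l'}+\sum_{b,b'}\kappa_{bb'}y_{lb}y_{l'b'}.$$
It gives $\gamma t^{b+b'}+\delta_{b'}t^b+\delta'_bt^{b'}+\kappa_{bb'}=0$ for all $b,b'$. So $\gamma$ and all $\kappa_{bb'}$ vanish. Taking $b\ne b'$, which is possible since $r\ge2$, shows that the remaining coefficients vanish too. Thus $I_{(0,2)}=0$.

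Now put
$$q_{lb}=x_{r-b}v_l-\sum_{b'\ne b}x_{r-b+b'}y_{lb'}.$$
This quadric maps to $st^ry_{lb}$, so all the minors $y_{lb}q_{l'b'}-y_{l'b'}q_{lb}$ lie in $I$. They are linearly independent, since the monomial $y_{lb}x_{r-b'}v_{l'}$ occurs in only one of them. Lemma 5 gives $\beta_{i,i+3}(I)\ge\binom{mr}{i+2}$. ∎

## 5. Doubly exponentially many generators

**Lemma 6.** *Let $G_0,\dots,G_m$ be nonzero forms of the same degree in a polynomial ring $A$. There is a geometrically prime ideal $P$ of height $m$ in the standard graded ring $A[T_0,\dots,T_m]$ such that, for every $e$,*
$$\mu_{\le e+1}(P)\ge\mu_{\le e}\big((G_0,\dots,G_{m-1}):G_m\big).$$

*Proof.* Let $P$ be the kernel of the map $A[T_0,\dots,T_m]\to A[\tau]$ sending $T_l$ to $G_l\tau$. It is geometrically prime and bihomogeneous. It has height $m$ because the Rees algebra has dimension $\dim A+1$.

The part of $P$ of $T$-degree zero vanishes. Hence its minimal generators of $T$-degree one minimally generate the syzygies of the $G_l$. Taking the coefficient of $T_m$ maps these syzygies onto the colon ideal, and lowers degrees by one. ∎

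**Lemma 7.** *Let $r\ge2$ and $t\ge1$. There are a polynomial ring $K[u,y]$ with $r^{2^t}$ variables $y$, an ideal $J\subseteq(u)$, and a form $s$ of degree $4t$, such that:*

* *$J$ is generated by $r^2+r+2t-3$ forms of degrees between $2$ and $2t+1$;*
* *$s\notin J$, and $s\cdot(y)\subseteq J$.*

*Proof.* Put $k=2t$ and $r_1=r_2=r$. For $1\le l<t$, put $r_{2l+1}=r_{2l+2}=r^{2^{l-1}}$. Then $r_1\cdots r_k=r^{2^t}$, and $r_i^2\le r_1\cdots r_{i-1}$ for $3\le i\le k$.

For $1\le i\le k$, take variables $u_{i1},\dots,u_{ir_i}$ and set
$$\mathfrak q_i=(u_{ia}u_{ib}:a<b)+(u_{ia}^2-u_{i1}^2:a>1).$$
This ideal has $\binom{r_i+1}2-1\le r_i^2$ generators and does not contain $u_{i1}^2$.

Let $\Omega_i=\prod_{l\le i}\{1,\dots,r_l\}$. For $\mathbf a\in\Omega_i$, put $u_{\mathbf a}=\prod_{l\le i}u_{la_l}$. Put $s_i=\prod_{l\le i}u_{l1}^2$, with $s_0=1$.

For $3\le i\le k$, list all the generators of $\mathfrak q_i$, allowing repetitions, as $(\psi_{i,\mathbf a})_{\mathbf a\in\Omega_{i-1}}$. For $\mathbf a\in\Omega_k$, let $\psi_{k+1,\mathbf a}=y_{\mathbf a}$ be a new variable. Define
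$$f_i=\sum_{\mathbf a\in\Omega_{i-1}}u_{\mathbf a}\psi_{i,\mathbf a}\quad(3\le i\le k+1),\qquad J=\mathfrak q_1+\mathfrak q_2+(f_3,\dots,f_{k+1}),\qquad s=s_k.$$
The number and degrees of the generators are as stated.

Suppose $2\le i\le k$ and $s_{l-1}\mathfrak q_l\subseteq J$ for all $l\le i$. This holds for $i=2$. Then $s_{l-1}u_{la}u_{lb}\equiv\delta_{ab}s_l\pmod J$ for $l\le i$. Applying these congruences in the order $l=1,\dots,i$ gives
$$u_{\mathbf a}u_{\mathbf b}\equiv\delta_{\mathbf a\mathbf b}\,s_i\pmod J\qquad(\mathbf a,\mathbf b\in\Omega_i).$$
Therefore $s_i\psi_{i+1,\mathbf a}\equiv u_{\mathbf a}f_{i+1}\equiv0\pmod J$. For $i<k$ this continues the induction. For $i=k$ it gives $s\cdot(y)\subseteq J$.

Finally, $J\subseteq\mathfrak q_1+\dots+\mathfrak q_k+(y)$, and $s$ is nonzero in $\bigotimes_iK[u_{i1},\dots,u_{ir_i}]/\mathfrak q_i$. So $s\notin J$. ∎

**Proof of Theorem C.** Take $J$ and $s$ from Lemma 7, and put
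$$n=r^{2^t},\qquad m=r^2+r+2t-3,\qquad D=4t.$$
Multiply the generators of $J$ by powers of a new variable $z$ to obtain forms $G_0,\dots,G_{m-1}$ of degree $D$. Let $\mathfrak c=(G_0,\dots,G_{m-1}):s$. Then
$$z^{D-2}y_{\mathbf a}\in\mathfrak c\ \text{ for all }\mathbf a,\qquad\mathfrak c|_{z=1}\subseteq J:s\subseteq(u,y).\tag{11}$$

*A prime of height $m$.* Consider the map to $K[y]/(y)^2$ given by $u\mapsto0$ and $z\mapsto1$. By (11), the ideal generated by $\mathfrak c_{\le D-1}$ maps onto $(y)/(y)^2$, which needs $n$ generators. So $\mu_{\le D-1}(\mathfrak c)\ge n$. Lemma 6 gives a geometrically prime ideal $P$ with
$$\operatorname{ht}P=r^2+r+2t-3,\qquad\mu_{\le4t}(P)\ge r^{2^t}.\tag{12}$$

*A prime of height two.* Take new variables $\omega,\xi,\eta$. Put $M=m+1$, $G_m=\omega^D$ and $G_M=s$, and define
$$g=\sum_{l=0}^MG_l\,\xi^{M-l}\eta^l,\qquad\mathfrak b=(\xi^{M+1},\eta^{M+1}):g.$$
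Let $\varepsilon$ be the map to $K[y,\xi]/((y)^2+(\xi^{M+1}))$ that sends $z$ to $1$ and $u,\omega,\eta$ to $0$. We claim that $\varepsilon(\mathfrak b)\subseteq\xi^M(y)$.

The ideal $\mathfrak b$ is graded by degree in $\xi,\eta$. So consider an element $f=\sum_{l=0}^dc_l\,\xi^l\eta^{d-l}$ of $\mathfrak b$, where the $c_l$ do not involve $\xi,\eta$. Then $\varepsilon(f)=\varepsilon(c_d)\xi^d$, which is zero if $d>M$. If $d\le M$, the coefficient of $\xi^M\eta^d$ in $fg$ must vanish, and so
$$\sum_{l=0}^dc_lG_l=0.$$
There are two cases.

* If $d<M$, multiply $f$ by a power of $\xi$ to assume $d=m$; the leading coefficient is unchanged. As $\omega$ is a new variable, the relation gives $c_m\in(G_0,\dots,G_{m-1})\subseteq(u)$. Hence $\varepsilon(c_m)=0$.
* If $d=M$, setting $\omega=0$ and using (11) gives $\varepsilon(c_M)\in(y)$.

This proves the claim.

Conversely, every relation $\sum_{l=0}^Mc_lG_l=0$ gives an element $\sum c_l\,\xi^l\eta^{M-l}$ of $\mathfrak b$. Indeed, every monomial of degree $2M$ in $\xi,\eta$ other than $\xi^M\eta^M$ lies in $(\xi^{M+1},\eta^{M+1})$. By (11), each $\xi^My_{\mathbf a}$ is therefore the image of a form in $\mathfrak b$ of degree $D-1+M$. Since $\xi^M(y)$ needs $n$ generators, $\mu_{\le D-1+M}(\mathfrak b)\ge n$.

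Take one more variable $\zeta$. The three forms $\zeta^{D-1}\xi^{M+1}$, $\zeta^{D-1}\eta^{M+1}$ and $g$ all have degree $D+M$. The colon of the ideal of the first two by $g$ is $\zeta^{D-1}\mathfrak b$. Lemma 6 gives a geometrically prime ideal $P$ of height two with $\mu_{\le2D+M-1}(P)\ge n$. For $r=2$ we have $M=2t+4$, and hence
$$\mu_{\le10t+3}(P)\ge2^{2^t}.\tag{13}$$

*The uniform bound.* Let $j$ be large and put $t=\lfloor(j-3)/10\rfloor$. Adding new variables as generators raises the height of a prime without decreasing $\mu_{\le j}$. So it suffices to find a prime of height at most $h$.

If $2\le h\le16t$, then (13) gives at least $h^{2^t/\log_2(16t)}$ generators of degree at most $j$.

If $h>16t$, take $r=\lfloor\sqrt h/2\rfloor$. Then $r^2+r+2t-3\le h$, and $r\ge h^{1/4}$ because $t$ is large. So (12) gives at least $h^{2^{t-2}}$ such generators.

Both exponents exceed $2^{j/11}$ once $j$ exceeds an absolute constant. The upper bound is Theorem A. ∎

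**Remark (Stillman bounds).** Ananyan and Hochster conjectured that an ideal generated by $n$ forms of degree at most $d$ has projective dimension $O_d(n^d)$ ([AH, Conjecture 11.4]; see also [GMM, §1]). The nesting used in Lemma 7 disproves this already for $d=3$.

Let $a,l$ range over $\{1,\dots,n\}$ and $\beta$ over $\{1,\dots,n\}^2$. Let $J$ be generated by the $3n$ forms
$$u_l^2,\qquad\sum_au_av_{(l,a)}^2,\qquad\sum_{a,\beta}u_av_\beta\,y_{la\beta}.$$
Put $U=\prod u_a$ and $V=\prod v_\beta$. Multiplying the second forms by $U/u_a$ shows that every $Uv_\beta^2$ lies in $J$. Multiplying the third forms by $UV/(u_av_\beta)$ then shows that $UVy_{la\beta}\in J$. But $UV\notin J$, because $J\subseteq(u_a^2,v_\beta^2,y_{la\beta})$. Hence some associated prime of $J$ contains all $n^4$ variables $y_{la\beta}$, and $\operatorname{pd}S/J\ge n^4$.
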